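\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{theoremint}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\mfg}{\mathfrak{g}_{\cA^\vee}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cyc}{\mathrm{cyc}_{\mathrm{an}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\aCH}{\widehat{\mathrm{CH}}{}}
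\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\adv}{\operatorname{\widehat{\mathrm{div}}}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Norm compatible $K_1$-chains]{Arithmetic divisors, polylogarithms and norm compatible $K_1$-chains on abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kings and R\"ossler expressed the regulator of the degree $0$ polylogarithm of an abelian scheme through the canonical Green current of Maillot and R\"ossler. We give a short proof of their theorem by viewing the polylogarithm as a $K_1$-chain on the whole abelian scheme and determining its arithmetic divisor.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On an elliptic curve $E$, the cycle $E[N]-N^2(0)$ is, with rational coefficients, the divisor of a unique norm compatible function. The absolute value of this function is given by Siegel functions. On an abelian scheme, the role of the function is taken by the degree $0$ part of the motivic polylogarithm \cite{Kin,KR}. The role of the Siegel function is taken by a Green current $\mfg$ for the zero section, which Maillot and R\"ossler constructed in \cite{MR} and related to the higher analytic torsion of the Poincar\'e bundle.

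Kings and R\"ossler showed that the relation between the two objects persists in every dimension. We need some notation to state their result. Let $S$ be smooth and quasi-projective over a subfield of $\bbC$, and let $\cA\to S$ be an abelian scheme of relative dimension $g$ with zero section $S_0$. Choose coprime integers $N,a>1$ and put $U:=\cA\setminus\cA[N]$. Multiplication by $a$ induces a trace operator on the motivic cohomology of $U$, whose generalized eigenspace for the eigenvalue $1$ is indicated by $(\cdot)^{(0)}$. The polylogarithm
\[
\pol^0\in H^{2g-1}_{\sM}(U,g)^{(0)}
\]
is characterized by having residue $1$ along each component of $\cA[N]\setminus S_0$. Write $\cyc$ for the regulator to analytic Deligne cohomology.

\begin{theoremint}[Kings--R\"ossler {\cite[Theorem 1]{KR}}]\label{thm-intro}
The identity
\[
-2\cdot\cyc(\pol^0)=([N]^*\mfg-N^{2g}\cdot\mfg)|_U
\]
holds, and
$\cyc\colon H^{2g-1}_{\sM}(U,g)^{(0)}\to H^{2g-1}_{D,\an}(U_{\bbR},\bbR(g))$
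is injective.
\end{theoremint}

We prove this as Theorem \ref{thm-main}, where the identity is obtained on all of $\cA$ and not only on $U$.

The proof in \cite{KR} deforms $\cA$ to a product of elliptic curves. The simplest proof known to us, and the closest to ours, is that of Kings and Scarponi \cite{KS}. It starts from the relation
\begin{equation}\tag{$*$}\label{star}
[N]^*(S_0,\mfg)-N^{2g}(S_0,\mfg)=0
\end{equation}
in the arithmetic Chow group of $\cA$, found in \cite[\S3.2]{MR} and \cite[\S5]{Sca}. After restriction to $U$, the exact sequence of Gillet and Soul\'e and the eigenspace decomposition show that the current in Theorem \ref{thm-intro} is the regulator of \emph{some} class in $H^{2g-1}_{\sM}(U,g)^{(0)}$. It then remains to identify this class. Kings and Scarponi do so by mapping analytic Deligne cohomology to Betti cohomology, computing a residue in Betti cohomology with supports, and applying \cite[Lemma 4.2.6]{KR}.

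Our observation is that the problem of identifying the class, which is the main step of both earlier proofs, is created by the restriction to $U$. On $\cA$, the relation \eqref{star} says by definition that there is a $K_1$-chain $f$ with
\[
\dv f=\cA[N]-N^{2g}S_0,\qquad -\log|f|^2=[N]^*\mfg-N^{2g}\mfg .
\]
Such a chain is a motivic class on $U$. The first equation gives its residue, and the second gives its regulator, including the factor $-2$. An explicit polynomial in $[a]_*$ makes $f$ norm compatible without changing either equation, so it turns $f$ into $\pol^0$.

No comparison with Betti cohomology is needed, and the identity no longer depends on the injectivity statement. The latter follows by evaluating the Poincar\'e--Lelong formula on one test form. We also do without the motivic decomposition of Deninger and Murre, and we use no result of \cite{KR} or \cite{Sca}, nor the comparison in \cite{KS}. In particular, \eqref{star} and the existence and uniqueness of $\pol^0$ are proved below. Our inputs are the defining properties of $\mfg$, the functoriality of the groups involved, and the standard description of $H^{2g-1}_{\sM}(\cdot,g)$ and its regulator by $K_1$-chains. The earlier proofs use that description too, when they identify the first map of the Gillet--Soul\'e sequence with the regulator.

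Two further ideas are borrowed. Lemma \ref{lem-e} is a fragment of the Fourier argument of Beauville \cite{Bea} and Deninger--Murre \cite{DM}. Using the trace to single out a function with given divisor goes back to Kato \cite[\S1]{Kat} for $g=1$, and Sharifi and Venkatesh \cite{SV} work with trace-fixed elements of Gersten complexes.

\section{Notations}

Let $k$ be a field with a non-empty finite set of embeddings into $\bbC$ which is stable under conjugation. A \emph{variety} is a smooth quasi-projective $k$-scheme $X$, and $X(\bbC)$ is the disjoint union of the complex manifolds attached to these embeddings. All groups of cycles and all Chow groups, arithmetic or not, are tensored with $\bbQ$.

Motivic cohomology is $H^i_{\sM}(X,j)=\mathrm{Gr}^j_\gamma K_{2j-i}(X)\otimes\bbQ$, as in \cite{Sou}. It has products, pull-backs and projective push-forwards, related by the projection formula. One has $H^{2j}_{\sM}(X,j)=\CH^j(X)$ and $H^{-1}_{\sM}(X,0)=0$.

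Throughout, $S$ is a variety, which we may take to be irreducible, and $\pi\colon\cA\to S$ is an abelian scheme of relative dimension $g\ge1$. Its zero section is $\epsilon$, with image $S_0$. We write $\cP$ for the Poincar\'e bundle on $\cA\times_S\cA^\vee$ and $p_1$ for the projection of this product to $\cA$. The integers $N,a>1$ are coprime, and $U=\cA\setminus\cA[N]$.

\section{Norm compatible $K_1$-chains on abelian schemes}

\subsection{The trace operator on $K_1$-chains}

For a variety $X$, we define the group of \emph{$K_1$-chains} as the cokernel of the tame symbol,
\[
C(X):=\coker\Big(\bigoplus_{\operatorname{codim}V=g-2}K_2(k(V))\longrightarrow\bigoplus_{\operatorname{codim}W=g-1}k(W)^*\Big)\otimes\bbQ ,
\]
where $V$ and $W$ run through the integral closed subschemes of $X$. The divisor map $\dv\colon C(X)\to Z^g(X)$ has cokernel $\CH^g(X)$. A finite \'etale morphism acts covariantly on chains by norms, and this commutes with $\dv$ \cite[Proposition 1.4]{Ful}. Only points of codimension less than $g$ enter the definition, so
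\begin{equation}\label{eq-remove}
C(X\setminus T)=C(X)\qquad\text{for $T\subset X$ closed of codimension $g$.}
\end{equation}

The coniveau spectral sequence gives an isomorphism
\begin{equation}\label{eq-chains}
H^{2g-1}_{\sM}(X,g)\cong\ker\big(\dv\colon C(X)\to Z^g(X)\big)
\end{equation}
(see \cite[\S7.5]{Qui}, \cite[Th\'eor\`eme 4]{Sou} and \cite[\S1.4]{BKK}). It is compatible with open restriction and finite \'etale push-forward. For $T$ smooth of codimension $g$, it turns the residue map $H^{2g-1}_{\sM}(X\setminus T,g)\to H^0_{\sM}(T,0)$ into the divisor map of $X$.

Put $C:=C(\cA)$. Divisors of elements of $C$ will always be taken on $\cA$. By \eqref{eq-remove} and \eqref{eq-chains},
\begin{equation}\label{eq-U}
H^{2g-1}_{\sM}(U,g)=\{f\in C\mid \dv f\text{ is supported on }\cA[N]\},
\end{equation}
and the residue $\res(f)\in H^0_{\sM}(\cA[N]\setminus S_0,0)$ is $\dv f$ with its $S_0$-component omitted.

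The trace operator $\tr_{[a]}$ on $H^{2g-1}_{\sM}(U,g)$ is restriction to $[a]^{-1}U=\cA\setminus\cA[aN]$, followed by push-forward along $[a]$. By \eqref{eq-remove} the restriction does nothing to a chain. Hence $\tr_{[a]}$ is induced by the endomorphism $[a]_*$ of $C$.

\begin{definition}
Let $M$ be a $\bbQ$-vector space on which $[a]_*$ acts. We write $M^{(0)}$ for the subspace of elements killed by a power of $[a]_*-1$, and we define an endomorphism of $M$ by
\[
e:=Q([a]_*),\qquad Q(t):=\prod_{i=1}^{2g}\frac{t-a^i}{1-a^i}.
\]
\end{definition}

The operator $e$ commutes with every $[a]_*$-equivariant linear map. As $Q(1)=1$, it fixes every element fixed by $[a]_*$.

\subsection{Consequences of the formula for the zero section}

We use the classical identity
\begin{equation}\label{eq-zero}
[S_0]=\frac{(-1)^g}{(2g)!}\,p_{1*}\big(c_1(\cP)^{2g}\big)\qquad\text{in }\CH^g(\cA).
\end{equation}
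It is contained in the definition of $\mfg$: forget currents and metrics in Theorem \ref{thm-MR}(b) below.

\begin{lemma}\label{lem-e}
On $H^\cdot_{\sM}(\cA,*)$ one has $e=\epsilon_*\pi_*$.
\end{lemma}

\begin{proof}
Let $q_1,q_2$ be the projections of $B:=\cA\times_S\cA$, let $p\colon B\times_S\cA^\vee\to B$ be the projection, and put $\ell_j:=(q_j\times\id)^*c_1(\cP)$. For $n\ge0$, the graph $\Gamma_n$ of $[n]$ is the inverse image of $S_0$ under the smooth morphism $q_2-nq_1\colon B\to\cA$. Pull back \eqref{eq-zero} along this morphism. Flat base change and the additivity of $\cP$ in the first variable give
\[
[\Gamma_n]=\frac{(-1)^g}{(2g)!}\,p_*\big((\ell_2-n\ell_1)^{2g}\big),
\]
which is a polynomial in $n$ of degree at most $2g$. By the projection formula, $[n]_*x=q_{2*}([\Gamma_n]\cdot q_1^*x)$. So there are endomorphisms $u_i$ of $H^\cdot_{\sM}(\cA,*)$ with $[n]_*=\sum_{i=0}^{2g}n^iu_i$ for all $n\ge0$. Since $([a]_*)^m=[a^m]_*$, we obtain
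\[
Q([a]_*)=\sum_{i=0}^{2g}Q(a^i)\,u_i=u_0=[0]_*=\epsilon_*\pi_* .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-key}
{\rm(a)} If $f\in C$ and $\dv f$ is fixed by $[a]_*$, then $ef$ is fixed by $[a]_*$ and has the same divisor as $f$.

{\rm(b)} The map $\dv$ is injective on $C^{(0)}$.
\end{proposition}

\begin{proof}
The map $\pi_*$ sends $\ker(\dv)=H^{2g-1}_{\sM}(\cA,g)$ to $H^{-1}_{\sM}(S,0)=0$. By Lemma \ref{lem-e}, the operator $e$ therefore kills $\ker(\dv)$.

In (a), the chain $([a]_*-1)f$ lies in $\ker(\dv)$, so $([a]_*-1)ef=0$. Moreover $\dv(ef)=e\dv f=\dv f$.

For (b), an element of $C^{(0)}\cap\ker(\dv)$ is killed by $Q([a]_*)$ and by a power of $[a]_*-1$. It vanishes because $Q$ is prime to $t-1$.
\end{proof}

We can now reprove \cite[Corollary 2.2.2]{KR}, on which the definition of the polylogarithm rests.

\begin{corollary}\label{cor-res}
The residue map
\[
\res\colon H^{2g-1}_{\sM}(U,g)^{(0)}\to H^0_{\sM}(\cA[N]\setminus S_0,0)^{(0)}
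\]
is bijective.
\end{corollary}

\begin{proof}
If $\res(f)=0$, then $\dv f=mS_0$ with $m\in\bbQ$. Pushing forward to $\CH^0(S)=\bbQ$ gives $m=0$, so $f=0$ by Proposition \ref{prop-key}(b).

Let $\varphi$ be an element of the target, viewed as a cycle on $\cA$. As $[a]$ is an automorphism of finite order of $\cA[N]\setminus S_0$, the cycle $\varphi$ is fixed by $[a]_*$. By Lemma \ref{lem-e}, $\varphi=e\varphi$ is rationally equivalent to $\epsilon_*\pi_*\varphi$, which is a multiple of $S_0$. Write $\varphi-\epsilon_*\pi_*\varphi=\dv f$. By Proposition \ref{prop-key}(a), $ef$ is a preimage of $\varphi$.
\end{proof}

\begin{definition}\label{def-pol}
The \emph{polylogarithm in degree $0$} is the preimage $\pol^0\in H^{2g-1}_{\sM}(U,g)^{(0)}$ of the fundamental class of $\cA[N]\setminus S_0$. Through \eqref{eq-U} we regard it as an element of $C$.
\end{definition}

\section{The polylogarithm in degree $0$ and the canonical current}

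We first collect the facts we need from Arakelov theory and state the comparison in its precise form. The proof follows in the second subsection.

\subsection{Arithmetic divisors and canonical currents}

Let $X$ be a variety. We write $\widetilde D^{g-1,g-1}(X_{\bbR})$ for the space of real currents of type $(g-1,g-1)$ on $X(\bbC)$ on which complex conjugation acts by $(-1)^{g-1}$, taken modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$. The group $\widehat Z^g(X)$ of arithmetic cycles consists of the pairs $(Z,\gamma)\in Z^g(X)\oplus\widetilde D^{g-1,g-1}(X_{\bbR})$ for which $\ddc\gamma+\delta_Z$ is smooth.

Pull-back along \'etale morphisms and push-forward along smooth projective morphisms are defined on such pairs componentwise. They commute with each other in cartesian squares. For cycles this is \cite[Proposition 1.7]{Ful}, and for currents it holds because an \'etale map is a local isomorphism of manifolds.

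A chain $f=(f_W)$ defines the current
\[
\log|f|^2\colon\ \omega\longmapsto\sum_W\int_{W(\bbC)}\log|f_W|^2\,\omega ,
\]
and the Poincar\'e--Lelong formula states that $\ddc\log|f|^2=\delta_{\dv f}$. The current of a tame symbol lies in $\operatorname{im}\partial+\operatorname{im}\bar\partial$. We thus have the \emph{arithmetic divisor}
\[
\adv\colon C(X)\to\widehat Z^g(X),\qquad \adv f:=(\dv f,-\log|f|^2),
\]
and $\aCH^g(X)$ is by definition its cokernel \cite[3.3.3--3.3.5]{GS}. The map $\adv$ commutes with finite \'etale push-forward \cite[3.6.1]{GS}, since the norm of a function is generically the product of its values on a fibre.

After division by $(2\pi i)^{g-1}$, the group $H^{2g-1}_{D,\an}(X_{\bbR},\bbR(g))$ becomes the kernel of $\ddc$ in $\widetilde D^{g-1,g-1}(X_{\bbR})$; see \cite[\S2]{Bur} and \cite[1.2.2]{GS}. In terms of \eqref{eq-chains}, the regulator is then given by Beilinson's formula
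\begin{equation}\label{eq-reg}
2\cdot\cyc(f)=\log|f|^2\qquad\text{for }f\in H^{2g-1}_{\sM}(X,g)
\end{equation}
(see \cite[\S3]{Jan} and \cite[3.3.5 and \S3.5]{GS}). The normalizations are those of \cite{KR}: a unit $u$ has residue $\dv u$ and regulator $\log|u|$, and both maps commute with push-forward along closed immersions.

\begin{remark}
Formula \eqref{eq-reg} is often stated for projective $X$, so we recall why properness plays no role. Let $Y$ be the union of the subvarieties carrying $f$. Both sides lift naturally to classes with support in $Y$. Outside a closed subset $Y_0$ of codimension at least $g$ in $X$, the scheme $Y$ is smooth and $f$ is a unit on it. There the two lifts agree, by the case of units and the compatibility of the regulator with Gysin maps \cite{Jan}. Their difference therefore comes from $H^{2g-1}_{D,\an,Y_0}(X,\bbR(g))$, and this group is zero. Indeed, the Deligne complex is $\operatorname{Cone}(\bbR(g)\oplus\Omega^{\ge g}\to\Omega^\bullet)[-1]$ with $\Omega^\bullet\simeq\bbC$, and cohomology with support in $Y_0$ vanishes in degrees $<2g$ for constant sheaves and in degrees $<g$ for vector bundles \cite{Sch}.
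\end{remark}

Let $\overline{\cP}$ be the Poincar\'e bundle with its canonical metric. Two conditions characterize this metric: the rigidification along $\epsilon\times\id$ is isometric, and the curvature is translation invariant on the fibres over $\cA^\vee(\bbC)$. The following result is the definition of the current in Theorem \ref{thm-intro}.

\begin{theorem}[{\cite[Theorem 1.1]{MR}}]\label{thm-MR}
Exactly one element $\mfg$ of $\widetilde D^{g-1,g-1}(\cA_{\bbR})$ satisfies:
\begin{itemize}
\item[\rm(a)] $(S_0,\mfg)\in\widehat Z^g(\cA)$;
\item[\rm(b)] $(S_0,\mfg)=\dfrac{(-1)^g}{(2g)!}\,p_{1*}\big(\widehat c_1(\overline{\cP})^{2g}\big)$ in $\aCH^g(\cA)$;
\item[\rm(c)] $[n]_*\mfg=\mfg$ for every $n\ge2$.
\end{itemize}
\end{theorem}

In \cite{MR} and \cite{KR}, property (b) is written with the arithmetic Chern character $\widehat{\mathrm{ch}}(\overline{\cP})=\exp\widehat c_1(\overline{\cP})$. We have spelled out the term that contributes in degree $g$.

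\begin{theorem}\label{thm-main}
{\rm(a)} In the group of arithmetic cycles $\widehat Z^g(\cA)$ one has
\[
\adv(\pol^0)=[N]^*(S_0,\mfg)-N^{2g}(S_0,\mfg).
\]
In particular, $-2\cdot\cyc(\pol^0)=([N]^*\mfg-N^{2g}\cdot\mfg)|_U$.

{\rm(b)} The map $\cyc\colon H^{2g-1}_{\sM}(U,g)^{(0)}\to H^{2g-1}_{D,\an}(U_{\bbR},\bbR(g))$ is injective.
\end{theorem}

\subsection{Proof of Theorem \ref{thm-main}}

\subsubsection{The arithmetic divisor of the polylogarithm}

Consider the arithmetic cycle
\[
\xi:=([N]^*-N^{2g})(S_0,\mfg)=\big(\cA[N]-N^{2g}S_0,\ [N]^*\mfg-N^{2g}\mfg\big).
\]

\begin{lemma}\label{lem-xi}
The cycle $\xi\in\widehat Z^g(\cA)$ is fixed by $[a]_*$, and its class in $\aCH^g(\cA)$ is zero.
\end{lemma}

\begin{proof}
Since $a$ and $N$ are coprime, the commutative square formed by $[a]$ and $[N]$ is cartesian, so $[a]_*[N]^*=[N]^*[a]_*$. The first claim now follows from $[a]_*S_0=S_0$ and Theorem \ref{thm-MR}(c).

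For the second we argue as in \cite[\S3.2]{MR} and \cite[\S5]{Sca}. The isomorphism of rigidified bundles $([N]\times\id)^*\cP\cong\cP^{\otimes N}$ is an isometry, because both metrics satisfy the two conditions that characterize the canonical one. Base change along $[N]$ gives
\[
[N]^*p_{1*}\big(\widehat c_1(\overline{\cP})^{2g}\big)
=p_{1*}\big((N\,\widehat c_1(\overline{\cP}))^{2g}\big)
=N^{2g}\,p_{1*}\big(\widehat c_1(\overline{\cP})^{2g}\big),
\]
and we conclude by Theorem \ref{thm-MR}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
By Lemma \ref{lem-xi} there is a chain $f\in C$ with $\adv f=\xi$, and
\[
\adv(ef)=e\xi=\xi .
\]
By Proposition \ref{prop-key}(a), the chain $ef$ is fixed by $[a]_*$. Its divisor is $\cA[N]-N^{2g}S_0$. So $ef$ lies in $H^{2g-1}_{\sM}(U,g)^{(0)}$, and its residue is the fundamental class of $\cA[N]\setminus S_0$. This means that $ef=\pol^0$, which proves the first formula. Restricting its second component to $U$ and applying \eqref{eq-reg} gives the second formula.
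\end{proof}

\subsubsection{Injectivity of the regulator}

It remains to see that the regulator of a chain on $U$ determines its divisor on $\cA$.

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Let $f\in H^{2g-1}_{\sM}(U,g)^{(0)}$ satisfy $\cyc(f)=0$. By \eqref{eq-reg}, there are currents $\alpha,\beta$ on $U(\bbC)$ such that $\log|f|^2=\partial\alpha+\bar\partial\beta$ on $U(\bbC)$. Let $m$ be the multiplicity in $\dv f$ of a component of $\cA[N]$. By Proposition \ref{prop-key}(b), it suffices to show that $m=0$.

Put $d:=\dim S$. Around a complex point of this component, choose a polydisc with coordinates $(z,w)\in\bbC^g\times\bbC^d$ in which $\cA[N]$ is given by $z=0$. Let $\chi(z)$ be a smooth function of compact support which equals $1$ near $0$. Let $\mu(w)$ be a smooth $(d,d)$-form of compact support and integral $1$, and put $\omega:=\chi\mu$.

The form $\ddc\omega=\ddc\chi\wedge\mu$ has compact support in $U(\bbC)$, and it is killed by $\partial$ and $\bar\partial$. The Poincar\'e--Lelong formula therefore gives
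\[
m=\delta_{\dv f}(\omega)=(\log|f|^2)(\ddc\omega)=(\partial\alpha+\bar\partial\beta)(\ddc\omega)=0 .\qedhere
\]
\end{proof}

\end{document}
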